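\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\,\mathrm d}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\title{Pointwise convergence for the Schr\"odinger equation\\
on compact quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Carleson's convergence problem for the class of compact quantum
graphs. Solutions of the Schr\"odinger equation with data in $H^s$ converge
almost everywhere to their data, on every such graph, if and only if
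$s\geq1/2$. On a graph with $E$ bonds the condition $s>1/2-1/(4E+4)$ is shown
to be sufficient. For each $s<1/2$, convergence fails on every graph with
sufficiently many bonds when the lengths are generic in the sense of Baire.
By comparison, $s=1/4$ is enough on the line and $s>1/3$ is enough on the
circle. The same failure occurs on an interval filled with finitely many
layers of two materials, however small the contrast between them.
\end{abstract}

\section{Introduction}

The question of how smooth an initial state must be for the solution of the
Schr\"odinger equation to converge to it almost everywhere was raised by
Carleson \cite{car}. He proved that $H^{1/4}$ suffices on the line, and
Dahlberg and Kenig \cite{dk} showed that no smaller exponent does. In $\R^n$
the critical exponent is now known to be $n/(2n+2)$ \cite{bou,dgl,dz}.

Compact systems are less well understood, because a wave of high frequency
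returns to each point many times. On the circle, convergence holds for $s>1/3$
by a theorem of Moyua and Vega \cite{mv}, and it fails for $s<1/4$ \cite{cls}.
Sufficient conditions on compact manifolds were given in \cite{wz}. Fu, Ren and
Wang \cite{frw} showed that maximal estimates expected on the circle can fail
when the squares are replaced by a general convex sequence. Dispersive
estimates are available for some graphs with infinite leads, see for example
\cite{gi}. For general compact graphs we know of no earlier sufficient
condition other than $s>1/2$, which is Sobolev embedding and makes no use of
the equation. Our purpose is to find the optimal condition.

A {\em compact quantum graph} is a finite connected graph $G$ whose bonds
$e=1,\ldots,E$ are identified with intervals $[0,L_e]$. Loops and multiple
bonds are allowed, and we write $\bL=(L_1,\ldots,L_E)$. The operator $\cH$ acts
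as $-\mathrm d^2/\mathrm dx^2$ on each bond. Functions in its domain are
continuous on $G$ and satisfy
\begin{equation}\label{eq:vertex}
 \sum_{e\sim v}w_e\,\partial\psi_e(v)=0
\end{equation}
at each vertex $v$. The sum is over the ends of bonds at $v$, and the
derivatives point away from $v$. The weights $w_e$ are positive, and $\cH$ is
self-adjoint and non-negative in $\bigoplus_eL^2([0,L_e],w_e\mathrm dx)$. We call the
graph {\em standard} if all $w_e=1$ and no vertex has degree two. (With unit
weights, such a vertex merely divides a bond in two.)

The Sobolev space $H^s$ is defined by the norm
$\|f\|_{H^s}=\|(1+\cH)^{s/2}f\|_{L^2}$. For $0\leq s<1/2$ it is the direct sum
of the usual spaces $H^s(0,L_e)$. The solution of $\rmi\partial_tu=\cH u$ with
$u(0)=f$ is $\rme^{-\rmi t\cH}f$. Carleson's problem is to decide for which
$s\geq0$ one has
\begin{equation}\label{eq:conv}
 \lim_{t\to0^+}\rme^{-\rmi t\cH}f(x)=f(x)\quad\text{for almost every $x$,
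 whenever $f\in H^s$.}
\end{equation}

Our first result is positive.

\begin{theorem}\label{thm:1}
Let $G$ have $E$ bonds, with arbitrary lengths and weights, and let
\[
 s>\sigma_E:=\frac12-\frac1{4E+4}.
\]
For $f\in H^s$ the solution has a representative that is continuous in
$t\in[0,1]$ for almost every $x$, and
\[
 \Big\|\sup_{0\leq t\leq1}|\rme^{-\rmi t\cH}f|\Big\|_{L^4(G)}\leq C\|f\|_{H^s}.
\]
In particular \eqref{eq:conv} holds.
\end{theorem}

The gain over Sobolev embedding in theorem \ref{thm:1} tends to zero as the
graph grows. The next theorem shows that this must happen, whatever the shape
of the graph. For an integer $d\geq2$ put
\[
 s_d:=\frac12-\frac2{d+3},\qquad M_d:=\binom{d^2+4d}{d}.
\]

\begin{theorem}\label{thm:2}
Let $G$ be any standard graph with $E\geq6M_d$ bonds. For every $\bL$ in a
dense $G_\delta$ subset of $(0,\infty)^E$ there are a function
$f\in\bigcap_{s<s_d}H^s$ and positive times $t_m\to0$ such that
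\begin{equation}\label{eq:div}
 \limsup_{m\to\infty}|\rme^{-\rmi t_m\cH}f(x)|=\infty
 \quad\text{for almost every $x\in G$.}
\end{equation}
\end{theorem}

Only countably many times appear in \eqref{eq:div}, so the statement does not
depend on a choice of representative. Together the two theorems give the
optimal condition, including the endpoint.

\begin{corollary}
Property \eqref{eq:conv} holds on every compact quantum graph if and only if
$s\geq1/2$. The same is true if only standard graphs, or only standard star
graphs, are admitted.
\end{corollary}

Let $s(G,\bL)$ be the infimum of the exponents for which \eqref{eq:conv} holds.
Since $M_d\leq(\rme(d+4))^d$, every large standard graph with Baire-generic
lengths satisfies
\begin{equation}\label{eq:rate}
 \frac1{4E+4}\leq\frac12-s(G,\bL)\leq(2+o(1))\frac{\log\log E}{\log E}.
\end{equation}
We do not determine the true rate in \eqref{eq:rate}, nor the value of
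$s(G,\bL)$ for Lebesgue-typical lengths.

Branching is not essential for the divergence.

\begin{theorem}\label{thm:3}
Let $\gamma>0$, $\gamma\neq1$. Divide a bounded interval into $2M_d+1$ layers,
on which $a(x)$ takes the values $1,\gamma^2,1,\ldots,\gamma^2,1$ in turn, and
let $\cH=-\partial_xa(x)\partial_x$ with Neumann boundary conditions. For a
dense $G_\delta$ set of layer widths, there are $f\in\bigcap_{s<s_d}H^s$ and
$t_m\to0$ for which \eqref{eq:div} holds on the interval.
\end{theorem}

On the whole line the situation is entirely different. Step coefficients do
not spoil dispersion there \cite{ban}, and Burq and Planchon \cite{bp} proved
that coefficients of bounded variation give maximal estimates with the same
exponents as constant ones.

The counterexamples come from wave packets that have frequency $K$, contain
nearly $K$ eigenfunctions, and revive at time intervals of nearly $1/K$, each
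time in a slightly different place. To produce them we have to put an unbounded
number of eigenvalues into prescribed residue classes, using only the $E$
lengths as parameters. We do this in the setting of Barra and Gaspard
\cite{bg}, in which the spectrum is the set of times at which a linear flow on
a torus crosses a fixed surface. The flow is chosen so that the position on the
torus records the digits of the index of an eigenvalue. The required shift of
the eigenvalue is then a smooth function of that position, and only finitely
many of its Taylor coefficients have to be matched.

Section \ref{sec:2} contains the proof of theorem \ref{thm:1}. In section
\ref{sec:3} we isolate a local property of the surface and verify it for all
large graphs. The eigenvalues are constructed in section \ref{sec:4}, and
theorem \ref{thm:2} is deduced in section \ref{sec:5}. Layered media are the
subject of section \ref{sec:6}.

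\section{The maximal estimate}\label{sec:2}

Constants in this section depend on the graph, its lengths and its weights.
We multiply functions on bond $e$ by $\sqrt{w_e}$, which affects only these
constants. The vertex conditions are then described by a real orthogonal matrix
$S$, indexed by the $2E$ directed bonds \cite{ks,bk}. If $b$ ends at $v$ and
$b'$ starts at $v$, then
\[
 S_{b'b}=\frac{2\sqrt{w_bw_{b'}}}{\sum_{e\sim v}w_e}-\delta_{b',\bar b},
\]
where $\bar b$ is the reversal of $b$. All other entries vanish. For
$\theta\in\R^E$ let $D(\theta)$ be the diagonal matrix with entry
$\rme^{\rmi\theta_e}$ for both directions of bond $e$.

Fix a real, even, smooth function $\chi$, equal to $1$ on $[-1,1]$ and
supported in $[-2,2]$. For $N\geq1$ let $K_N(t,x,y)$ be the kernel of
$\chi(\sqrt{\cH}/N)^2\rme^{-\rmi t\cH}$.

\begin{lemma}\label{lem:kernel}
We have $|K_N(0,x,y)|\leq CN$. If $\Lambda\geq1$ and $|t|\leq\Lambda/N$, then
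\[
 |K_N(t,x,y)|\leq CN^{1/2}\left(\dist(x,y)^{-1/2}+\Lambda^{E/2}\right).
\]
\end{lemma}

\begin{proof}
We use the expansion over paths \cite{roth,ks}. By d'Alembert's formula, the
kernel of $\cos(\tau\sqrt{\cH})$ for $\tau>0$ is
$\frac12\sum_pA_p\delta(\tau-|p|)$. Here $p$ runs over the paths from $y$ to $x$
that change direction only at vertices, $|p|$ is the length of $p$, and $A_p$ is
the product of the entries of $S$ met along $p$.

Apart from at most one path that meets no vertex, each path has a first bond
$b$, a last bond $b'$, and a vector $m\in\Z_{\geq0}^E$ counting the complete
traversals of the bonds in between. These data determine its length, which is
at least $|m|L_{\min}$, where $|m|=\sum m_e$. Let $A_{b'b}(m)$ be the sum of
$A_p$ over the paths with given data. Then
\[
 \sum_{|m|=n}A_{b'b}(m)\rme^{\rmi m\cdot\theta}
 =\big[S(D(\theta)S)^n\big]_{b'b}.
\]
The right hand side is an entry of a unitary matrix, so Parseval's identity
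gives $\sum_{|m|=n}|A_{b'b}(m)|^2\leq1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:amp}
 \sum_{|m|=n}|A_{b'b}(m)|\leq(n+1)^{(E-1)/2}.
\end{equation}
With the paths grouped in this way, Fourier inversion yields the absolutely
convergent series
\[
 K_N(t,x,y)=\sum_pA_p\,\Phi_t(|p|),\qquad
 \Phi_t(z)=\frac1{2\pi}\int\chi(k/N)^2\rme^{\rmi(kz-tk^2)}\rmd k.
\]
Van der Corput's lemma gives $|\Phi_t(z)|\leq C|t|^{-1/2}$. Integration by parts
gives, for every $q$,
\begin{equation}\label{eq:tail}
 |\Phi_t(z)|\leq C_qN(1+Nz)^{-q}\qquad\text{if $z\geq8N|t|$.}
\end{equation}
The bound at $t=0$ follows from \eqref{eq:amp} and \eqref{eq:tail}.

The two estimates for $\Phi_t$ also show that $|\Phi_t(z)|\leq C(N/z)^{1/2}$ for
all $t$ and all $z>0$. Hence the boundedly many paths with no complete traversal
contribute at most $CN^{1/2}\dist(x,y)^{-1/2}$. Those with
$1\leq|m|\leq8\Lambda/L_{\min}$ contribute at most
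\[
 C\sum_{1\leq n\leq8\Lambda/L_{\min}}n^{(E-1)/2}(N/n)^{1/2}
 \leq CN^{1/2}\Lambda^{E/2}.
\]
The rest contribute $O(1)$, by \eqref{eq:amp} and \eqref{eq:tail}.
\end{proof}

We combine the lemma with the usual linearisation of the maximal function
\cite{car,kr}. The choice of a time interval depending on the level follows the
large values method of Hal\'asz and Montgomery, with Huxley's subdivision (see
\cite{mon}).

\begin{proof}[Proof of theorem \ref{thm:1}]
Let $f$ be a combination of eigenfunctions with eigenvalues at most $N^2$, with
$\|f\|_{L^2}=1$, and let $u(t,x)=\rme^{-\rmi t\cH}f(x)$. Since
$f=\chi(\sqrt{\cH}/N)f$, we have $|u(t,x)|^2\leq K_N(0,x,x)\leq CN$.

Let $I$ be a time interval of length $\Lambda/N$, with $\Lambda\geq1$, and let
$X$ be the set of $x$ with $\sup_{t\in I}|u(t,x)|>\lambda$. For $x\in X$ choose
$t(x)\in I$ measurably so that $|u(t(x),x)|>\lambda$. The integral
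$\int_X|u(t(x),x)|\rmd x$ is the inner product of $f$ with a superposition of
kernels of $\chi(\sqrt{\cH}/N)\rme^{\rmi t(x)\cH}$, with unimodular
coefficients. The Cauchy--Schwarz inequality and lemma \ref{lem:kernel}
therefore give
\begin{align*}
 \lambda^2(\meas X)^2
 &\leq\int_X\!\int_X|K_N(t(x)-t(y),x,y)|\rmd x\rmd y\\
 &\leq CN^{1/2}\left((\meas X)^{3/2}+\Lambda^{E/2}(\meas X)^2\right).
\end{align*}
Take $\Lambda=(c\lambda^2N^{-1/2})^{2/E}$ with $c$ small, and suppose that this
is at least $1$. The last term can be absorbed on the left, so
$\meas X\leq CN\lambda^{-4}$. Only $\lambda\leq CN^{1/2}$ is relevant, and then
$\Lambda\leq N$ if $c$ is small enough. Covering $[0,1]$ by at most $2N/\Lambda$
intervals, we find
\begin{equation}\label{eq:weak}
 \meas\Big\{x:\sup_{0\leq t\leq1}|u(t,x)|>\lambda\Big\}
 \leq\frac{CN^2}{\lambda^4\Lambda}
 \leq C\left(\frac{N^{\sigma_E}}{\lambda}\right)^{4+4/E}.
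\end{equation}
If instead $\Lambda<1$, then $\lambda\leq CN^{1/4}\leq CN^{\sigma_E}$, and the
final bound in \eqref{eq:weak} holds because $G$ has finite measure.

Integrating \eqref{eq:weak} gives $\|\sup_t|u|\|_{L^4}\leq CN^{\sigma_E}$. For
general $f\in H^s$ with $s>\sigma_E$, apply this to each dyadic spectral piece
of $f$ and sum. The sum of the maximal functions is finite almost everywhere.
At each point where it is finite, the dyadic series for the solution converges
uniformly in $t$, which gives the continuous representative.
\end{proof}

\section{The secular surface}\label{sec:3}

For $\theta\in\R^E$ let $\cV(\theta)$ be the space of real collections
$\psi_e(x)=A_e\cos x+B_e\sin x$ whose values and derivatives at $x=0$ and
$x=\theta_e$ satisfy continuity and \eqref{eq:vertex}. It is the null space of a
matrix that is continuous and $2\pi$-periodic in each $\theta_e$. For $k>0$, the
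real eigenfunctions with eigenvalue $k^2$ are the functions $\psi_e(kx)$ with
$0\neq\psi\in\cV(k\bL)$. Thus the positive spectrum is given by the
intersections of the flow $k\mapsto k\bL$ with the surface
$\Sigma=\{\theta:\cV(\theta)\neq0\}$ \cite{bg}.

We recall the local description of $\Sigma$ \cite{cdv}. Writing $\psi_e$ in
terms of exponentials identifies the complexification of $\cV(\theta)$ with
$\ker(1-D(\theta)S)$. Suppose that
\begin{itemize}
\item[(i)] $\cV(\theta^0)$ is spanned by a single element $\psi^0$, which does
not vanish identically on any bond.
\end{itemize}
Then $1$ is a simple eigenvalue of $D(\theta^0)S$. It continues to an eigenvalue
$\rme^{\rmi F(\theta)}$, with $F$ real-analytic and $F(\theta^0)=0$, and near
$\theta^0$ we have $\Sigma=\{F=0\}$. If $\xi$ is the unit eigenvector at
$\theta^0$, first order perturbation theory gives
\begin{equation}\label{eq:trans}
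 \partial_eF(\theta^0)=|\xi_e|^2+|\xi_{\bar e}|^2>0,\qquad e=1,\ldots,E.
\end{equation}

Fix $d\geq2$ and put $r:=d^2+3d+1$. Let $\mathcal P$ be the space of real
polynomials of degree less than $r$ in $y=(y_0,\ldots,y_{d-1})$. Its dimension
is $M_d$. By the {\em jet} of a function of $y$ we mean its Taylor polynomial at
$y=0$ in $\mathcal P$. We call a weighted graph {\em $d$-flexible} if there are a
point $\theta^0$ satisfying (i) and an $E\times d$ integer matrix $W$ such that
\begin{itemize}
\item[(ii)] $F(\theta^0+2\pi Wy)=0$ for all $y$ near $0$;
\item[(iii)] the jets of the functions $(\partial_eF)(\theta^0+2\pi Wy)$,
$e=1,\ldots,E$, span $\mathcal P$.
\end{itemize}
This property does not involve the bond lengths.

It is not necessary to know $F$ in order to check (ii) and (iii). Freeze some of
the coordinates whose rows in $W$ vanish. Suppose that, on the resulting slice
near $\theta^0$, the set $\Sigma$ is the zero set of an analytic function $Z$
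with $\nabla Z\neq0$. By \eqref{eq:trans}, $Z=UF$ on the slice, with $U$
analytic and non-vanishing. On $\Sigma$ we then have
$\partial_eZ=U\partial_eF$ for the unfrozen coordinates. Multiplication by
$U(\theta^0+2\pi Wy)$ acts invertibly on jets, so it suffices to verify (ii) and
(iii) for $Z$.

Let $\mathcal N=\{\nu\in\Z_{\geq0}^d:|\nu|<r\}$. This set has $M_d$ elements.

\begin{lemma}\label{lem:span}
If $h$ is smooth near $0$ and $h^{(n)}(0)\neq0$ for $0\leq n<r$, then the jets
of the functions $h(\nu\cdot y)$, $\nu\in\mathcal N$, span $\mathcal P$.
\end{lemma}

\begin{proof}
The coefficient of $y^\alpha$ in $h(\nu\cdot y)$ is
$h^{(|\alpha|)}(0)\nu^\alpha/\alpha!$. So we must show that the matrix
$(\nu^\alpha)_{\nu,\alpha\in\mathcal N}$ is invertible. We may replace the
monomials $\nu^\alpha$ by the polynomials $\prod_i\binom{\nu_i}{\alpha_i}$, which
form another basis of the polynomials of degree less than $r$. The new matrix is
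triangular with unit diagonal when $\mathcal N$ is ordered by $|\nu|$.
\end{proof}

\begin{proposition}\label{prop:flex}
Every standard graph with $E\geq6M_d$ bonds is $d$-flexible.
\end{proposition}

\begin{proof}
Call a vertex interior if its degree is at least three. There are at most
$2E/3$ interior vertices, and they induce a connected subgraph. Let $T$ be a
spanning tree of that subgraph. At least $E/3+1\geq2M_d+1$ bonds lie outside
$T$. For such a bond put $c_e=1$ if it ends at a vertex of degree one, and
$c_e=2$ otherwise.

Freeze $\theta_e=0$ for $e\in T$, and consider points at which
$\tan(\theta_e/c_e)$ is finite and non-zero for all $e\notin T$. On a bond of
$T$, an element $\psi\in\cV(\theta)$ has equal values and opposite outgoing
derivatives at the two ends. Hence $\psi$ takes one value $\Psi$ at all interior
vertices. On a bond $e\notin T$, with $x$ measured from an interior end, it must
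be
\[
 \psi_e(x)=\Psi\,\frac{\cos(\theta_e/c_e-x)}{\cos(\theta_e/c_e)}.
\]
(For $c_e=2$ this uses $\sin\theta_e\neq0$.) Adding \eqref{eq:vertex} over the
interior vertices gives $\Psi Z(\theta)=0$, where
\[
 Z(\theta)=\sum_{e\notin T}c_e\tan(\theta_e/c_e).
\]
For a star, $Z=0$ is the equation of the surface used in \cite{kmw}. Conversely,
if $\Psi Z=0$, the conditions \eqref{eq:vertex} have a unique solution for the
derivatives on the bonds of $T$, because $T$ is a tree. So on this part of the
slice $\Sigma=\{Z=0\}$, and (i) holds at every zero of $Z$.

Choose $M_d-1$ disjoint pairs of bonds outside $T$, the two bonds in each pair
having the same value of $c_e$. Label the pairs by
$\nu\in\mathcal N\setminus\{0\}$. For the pair $(e,e')$ with label $\nu$, set
\[
 \theta^0_e=-\theta^0_{e'}=c_e\pi/4,\qquad W_e=-W_{e'}=c_e\nu,
\]
where $W_e$ is row $e$ of $W$. All other rows of $W$ are zero. At least three
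bonds outside $T$ remain. Give them phases for which the numbers
$c_e\tan(\theta^0_e/c_e)$ are non-zero and add up to zero.

The terms of each pair cancel, so $Z(\theta^0+2\pi Wy)=0$. For the first bond of
pair $\nu$,
\[
 (\partial_eZ)(\theta^0+2\pi Wy)=h(\nu\cdot y),\qquad
 h(z)=\sec^2(\pi/4+2\pi z).
\]
A remaining bond gives a non-zero constant, which accounts for $\nu=0$. All
derivatives of $h$ at $0$ are positive, and lemma \ref{lem:span} gives (iii).
\end{proof}

\section{Eigenvalues in prescribed residue classes}\label{sec:4}

Let $G$ be $d$-flexible, and write $\psi^0_e(x)=a_e\cos(x+\beta_e)$. By (i) we
may take all $a_e>0$. For a large integer $Q$ put
\[
 K=Q^{d+3},\qquad P=Q^{d+1},
\]
and let $J$ be the set of integers
\[
 j=n_0+n_1Q+\cdots+n_{d-1}Q^{d-1},\qquad n_i\in\Z,\quad0\leq n_i<Q^{1-1/d}.
\]
As $Q\to\infty$,
\begin{equation}\label{eq:J}
 |J|\sim Q^{d-1},\qquad\max J=o(Q^d).
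\end{equation}

\begin{proposition}\label{prop:eig}
Let the components of $\bL^0$ be positive integer multiples of $2\pi$. There are
non-empty open sets $\mathcal U_Q\subset(0,\infty)^E$, whose points tend
uniformly to $\bL^0$ as $Q\to\infty$, with the following property. For
$\bL\in\mathcal U_Q$ and $j\in J$ there is an eigenvalue $k_j^2$, with real
eigenfunction $\phi_j$, such that
\begin{align}
 &\dist(k_j^2-Qj,\,P\Z)=o(1),\qquad k_j=K+j+o(1),\label{eq:res}\\
 &\phi_j(x)=a_e\cos\big((K+j)x+\beta_e\big)+o(1)\quad\text{on bond $e$.}
 \label{eq:efn}
\end{align}
The errors are uniform in $\bL$, $j$ and $x$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The target values}

For $j\in J$ define
\[
 B=\sum_{\substack{0\leq i,l\leq d-1\\ i+l\leq d}}n_in_lQ^{i+l},\qquad
 \lambda_j=(K+j)^2-B+Qj.
\]
Both $K$ and $j^2-B$ are divisible by $P$. Therefore
\begin{equation}\label{eq:cong}
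 \lambda_j\equiv Qj\pmod P.
\end{equation}
We shall place an eigenvalue within $o(1)$ of each $\lambda_j$.

Attach to $j$ the point $y=y(j)$ with coordinates
\[
 y_i=Q^{-i-1}(n_0+n_1Q+\cdots+n_iQ^i),\qquad0\leq i\leq d-1.
\]
Then $|y|=O(Q^{-1/d})$ and, with $y_{-1}=0$,
\begin{equation}\label{eq:digits}
 jQ^{-i-1}\equiv y_i\pmod1,\qquad j=Q^dy_{d-1},\qquad n_i=Qy_i-y_{i-1}.
\end{equation}
By the last identity, $B$ is a quadratic form in $y$ with coefficients
$O(Q^{d+2})$. Hence $b_Q(y):=(Qj-B)/K$ is a quadratic polynomial in $y$ with
coefficients $O(1/Q)$. Put also $A_Q(y):=(K+j)/K=1+Q^{-3}y_{d-1}$. Since
$\lambda_j=K^2A_Q^2+Kb_Q$, we have
\begin{equation}\label{eq:sqrt}
 \sqrt{\lambda_j}=K+j+g_Q(y(j)),\qquad
 g_Q:=\frac{b_Q}{A_Q+\sqrt{A_Q^2+b_Q/K}}.
\end{equation}
For large $Q$ this formula defines $g_Q$ on the whole ball $|y|\leq1$. There
$g_Q$ and each of its derivatives are $O(1/Q)$.

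\subsection{The choice of lengths}

For $\theta$ near $\theta^0$ set
\[
 \bL_Q(\theta)=\bL^0+2\pi W(Q^{-1},Q^{-2},\ldots,Q^{-d})^{\mathsf T}+\theta/K.
\]
Modulo $2\pi\Z^E$ we have $K\bL_Q(\theta)\equiv\theta$. By \eqref{eq:digits} we
also have $j\bL_Q(\theta)\equiv2\pi Wy+Q^{-3}y_{d-1}\theta$, with $y=y(j)$. So
\eqref{eq:sqrt} gives
\begin{equation}\label{eq:pos}
 \sqrt{\lambda_j}\,\bL_Q(\theta)\equiv\Theta_Q(\theta,y(j))\pmod{2\pi\Z^E},
\end{equation}
where
\[
 \Theta_Q(\theta,y):=\theta+2\pi Wy+Q^{-3}y_{d-1}\theta+g_Q(y)\bL_Q(\theta).
\]
On a fixed neighbourhood of $(\theta^0,0)$ the map $\Theta_Q$ converges to
$\theta+2\pi Wy$, uniformly together with each of its derivatives.

\begin{lemma}\label{lem:jet}
For large $Q$ there are points $\theta_Q\to\theta^0$ such that
\[
 |F(\Theta_Q(\theta_Q,y))|\leq C|y|^r
\]
on a fixed neighbourhood of $y=0$, with $C$ independent of $Q$.
\end{lemma}

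\begin{proof}
Let $\Pi_Q(\theta)\in\mathcal P$ be the jet of $F(\Theta_Q(\theta,y))$, and let
$\Pi(\theta)$ be the jet of $F(\theta+2\pi Wy)$. Then $\Pi_Q\to\Pi$ in $C^1$ near
$\theta^0$. By (ii), $\Pi(\theta^0)=0$. By (iii), the differential of $\Pi$ at
$\theta^0$ is onto, so it has a right inverse $R:\mathcal P\to\R^E$.

For any sufficiently small $\epsilon>0$ and all large $Q$, the map
$z\mapsto z-\Pi_Q(\theta^0+Rz)$ is a contraction of the ball $|z|\leq\epsilon$
into itself. Its fixed point $z_Q$ tends to $0$. The point
$\theta_Q=\theta^0+Rz_Q$ satisfies $\Pi_Q(\theta_Q)=0$. The derivatives of order
$r$ of $F\circ\Theta_Q$ are bounded uniformly in $Q$, so Taylor's theorem gives
the estimate.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:eig}]
First take $\bL=\bL_Q(\theta_Q)$, which tends to $\bL^0$. The points
$\vartheta_j=\Theta_Q(\theta_Q,y(j))$ tend to $\theta^0$ uniformly in $j\in J$.
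Since $r/d=d+3+1/d$, lemma \ref{lem:jet} gives
\[
 F(\vartheta_j)=O(Q^{-r/d})=o(1/K).
\]
By \eqref{eq:trans}, the function $\tau\mapsto F(\vartheta_j+\tau\bL)$ has
derivative bounded below by a positive constant on a fixed interval about $0$.
It therefore has a simple zero $\tau_j=o(1/K)$.

Put $k_j=\sqrt{\lambda_j}+\tau_j$. By \eqref{eq:pos}, $k_j\bL\in\Sigma$, so
$k_j^2$ is an eigenvalue. Moreover $k_j^2=\lambda_j+o(1)$. Now \eqref{eq:res}
follows from \eqref{eq:cong} and \eqref{eq:sqrt}.

Modulo $2\pi\Z^E$, the points $k_j\bL$ tend uniformly to $\theta^0$. Any limit
of unit vectors in $\cV(k_j\bL)$ lies in the line $\cV(\theta^0)$. We may
therefore choose elements of $\cV(k_j\bL)$ that tend uniformly to $\psi^0$. As
$k_j=K+j+o(1)$ and $x$ is bounded, the corresponding eigenfunctions satisfy
\eqref{eq:efn}.

Finally, for fixed $Q$ only finitely many zeros are involved, and each is
simple. They and their eigenfunctions vary continuously with $\bL$. So the
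estimates persist on a sufficiently small neighbourhood $\mathcal U_Q$ of
$\bL_Q(\theta_Q)$.
\end{proof}

\section{Revivals and divergence}\label{sec:5}

We keep the notation of section \ref{sec:4}. For $\bL\in\mathcal U_Q$ consider
the packet and the set of times
\[
 f_Q=\sum_{j\in J}\phi_j,\qquad
 \cT_Q=\{2\pi h/P:h=1,\ldots,Q^d\}\subset(0,2\pi/Q].
\]

\begin{lemma}\label{lem:packet}
Fix $s\geq0$. There is $c>0$ such that, for large $Q$ and
$\bL\in\mathcal U_Q$,
\[
 \max_{t\in\cT_Q}|\rme^{-\rmi t\cH}f_Q(x)|\geq cK^{s_d-s}\|f_Q\|_{H^s}
\]
for all $x$ outside a set of measure $O(1/|J|)$.
\end{lemma}

\begin{proof}
Let $x$ be a point of bond $e$. Choose $h\in\{1,\ldots,Q^d\}$ so that
$2\pi h/Q^d$ is within $\pi/Q^d$ of $x$ modulo $2\pi$, and let $t=2\pi h/P$. By
\eqref{eq:res} and \eqref{eq:J},
\[
 \rme^{-\rmi tk_j^2}=\rme^{-2\pi\rmi hj/Q^d}+o(1)=\rme^{-\rmi jx}+o(1),
\]
uniformly in $j\in J$. Write $\omega_j=(K+j)x+\beta_e$. Then \eqref{eq:efn} gives
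\begin{align*}
 \rme^{-\rmi(Kx+\beta_e)}\,\rme^{-\rmi t\cH}f_Q(x)
 &=a_e\sum_{j\in J}\rme^{-\rmi\omega_j}\cos\omega_j+o(|J|)\\
 &=\frac{a_e}2\Big(|J|+\sum_{j\in J}\rme^{-2\rmi\omega_j}\Big)+o(|J|).
\end{align*}
The exponentials in the last sum are orthogonal on every interval of length
$\pi$, so the squared $L^2$ norm of that sum on the bond is $O(|J|)$. By
Chebyshev's inequality its modulus is at most $|J|/2$ outside a set of measure
$O(1/|J|)$. Off these sets the maximum in the lemma is at least $c|J|$.

The $k_j$ are distinct, so the $\phi_j$ are orthogonal, and
$\|f_Q\|_{H^s}\leq CK^s|J|^{1/2}$. It remains to note that
$|J|^{1/2}\sim Q^{(d-1)/2}=K^{s_d}$.
\end{proof}

\begin{proposition}\label{prop:div}
The conclusion of theorem \ref{thm:2} holds for every $d$-flexible weighted
graph.
\end{proposition}

\begin{proof}
For an integer $m>1/s_d$, let $\mathcal O_m$ be the interior of the set of
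$\bL$ with the following property. There are a finite combination $g$ of
eigenfunctions and a finite set $\cT\subset(0,1/m)$ such that
\begin{equation}\label{eq:bad}
 \|g\|_{H^{s_d-1/m}}\leq\frac1m,\qquad
 \meas\Big\{x:\max_{t\in\cT}|\rme^{-\rmi t\cH}g(x)|<m\Big\}\leq\frac1m.
\end{equation}
Lemma \ref{lem:packet}, applied with $s=s_d-1/m$ to a multiple of $f_Q$, shows
that $\mathcal U_Q\subset\mathcal O_m$ for large $Q$. Dilating the graph by a
fixed factor $\rho$ multiplies times by $\rho^2$, and changes norms and measures
by bounded factors. So also $\rho\,\mathcal U_Q\subset\mathcal O_m$ for large
$Q$. The vectors $\rho\bL^0$, with $\rho>0$ and $\bL^0$ as in proposition
\ref{prop:eig}, are dense in $(0,\infty)^E$. Hence $\mathcal O_m$ is open and
dense, and $\bigcap_m\mathcal O_m$ is a dense $G_\delta$ set by Baire's theorem.

Fix $\bL$ in this set. Choose $m_1<m_2<\cdots$ inductively, together with
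$g_i$ and $\cT^{(i)}$ satisfying \eqref{eq:bad} for $m=m_i$, so that
\[
 m_i\geq2^i\Big(1+\sum_{l<i}|\cT^{(l)}|\Big),\qquad
 m_i\geq i+1+\sum_{l<i}\sup_{t,x}|\rme^{-\rmi t\cH}g_l(x)|.
\]
The suprema are finite because each $g_l$ is a finite combination of
eigenfunctions. The series $f=\sum_ig_i$ converges in $H^s$ for every $s<s_d$.
Its tails satisfy
\[
 \Big\|\max_{t\in\cT^{(i)}}\Big|\rme^{-\rmi t\cH}\sum_{l>i}g_l\Big|\Big\|_{L^2}
 \leq|\cT^{(i)}|\sum_{l>i}\frac1{m_l}\leq2^{-i}.
\]
By the Borel--Cantelli lemma, for almost every $x$ and all large $i$, this last
maximum is at most $1$ and
$\max_{t\in\cT^{(i)}}|\rme^{-\rmi t\cH}g_i(x)|\geq m_i$. The second condition on
$m_i$ then gives
\[
 \max_{t\in\cT^{(i)}}|\rme^{-\rmi t\cH}f(x)|\geq i.
\]
Listing the finite sets $\cT^{(1)},\cT^{(2)},\ldots$ in turn produces a sequence
of times that tends to zero and satisfies \eqref{eq:div}.
\end{proof}

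\begin{proof}[Proof of theorem \ref{thm:2}]
Combine propositions \ref{prop:flex} and \ref{prop:div}.
\end{proof}

\section{Connections with layered media}\label{sec:6}

Introduce the travel time $z$ by $\mathrm dx=\sqrt a\rmd z$. On each layer the
operator $-\partial_xa\partial_x$ becomes $-\partial_z^2$, and the quantities
$\psi$ and $\sqrt a\,\partial_z\psi$ are continuous across the interfaces. The
medium in theorem \ref{thm:3} is therefore a path graph with $2M_d+1$ bonds and
weights $1,\gamma,1,\ldots,\gamma,1$. Its bond lengths are fixed multiples of the
layer widths. The form domain of $\cH$ is the usual space $H^1$ of the interval,
so $H^s$ has its usual meaning for $0\leq s\leq1$.

\begin{proof}[Proof of theorem \ref{thm:3}]
By proposition \ref{prop:div} it is enough to show that this path graph is
$d$-flexible. A bond of weight $w$ and phase $\vartheta$ acts on the vector
$(\psi,w\psi')^{\mathsf T}$ by the matrix
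\[
 R_w(\vartheta)=\begin{pmatrix}\cos\vartheta&w^{-1}\sin\vartheta\\
 -w\sin\vartheta&\cos\vartheta\end{pmatrix}.
\]
Apply these matrices in order to $(1,0)^{\mathsf T}$, and let $Z(\theta)$ be the
second component of the result. Then $\Sigma=\{Z=0\}$. Since the matrices are
invertible, (i) holds at every point of $\Sigma$.

Label the $M_d$ bonds of weight $\gamma$ by $\nu\in\mathcal N$. Give each of them
phase $0$ and a zero row in $W$. Define $\theta^0$ and $W$ on the $M_d+1$ bonds of
weight $1$ by prescribing the partial sums of their phases at the point
$\theta^0+2\pi Wy$. The sum over those preceding bond $\nu$ is to be
\[
 \varphi_\nu=\pi/8+2\pi\nu\cdot y,
\]
and the sum over all of them is to be $0$. The rows of $W$ are differences of
integer vectors, so $W$ is integral. At these points the product of all the
matrices is $R_1(0)$, which gives (ii).

The derivative of $Z$ with respect to the phase of bond $\nu$ is the second
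component of $R_1(-\varphi_\nu)R_\gamma'(0)R_1(\varphi_\nu)(1,0)^{\mathsf T}$.
This equals
\[
 -\gamma\cos^2\varphi_\nu-\gamma^{-1}\sin^2\varphi_\nu=h(\nu\cdot y),
\]
where
\[
 h(z)=-\frac{\gamma+\gamma^{-1}}2
 -\frac{\gamma-\gamma^{-1}}2\cos(\pi/4+4\pi z).
\]
We have $h(0)<0$, so $\nabla Z\neq0$. Since $\gamma\neq1$, no derivative of $h$
vanishes at $0$. Lemma \ref{lem:span} now gives (iii).
\end{proof}

Theorem \ref{thm:1} applies to these media as well. Thus $s\geq1/2$ is also the
exact condition for \eqref{eq:conv} to hold for all step coefficients with
values in $\{1,\gamma^2\}$ on bounded intervals, with Neumann boundary
conditions.

\end{document}
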